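# A short proof of the dihedral Jones theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ungheretti proved that the Borel $O(2)$-equivariant cohomology of the free loop space of a simply connected space of finite type is the negative dihedral homology of its singular cochain algebra. We give a new proof using three explicit, strictly dihedral maps and one elementary lemma, proved by induction on cells. It uses no operads, acyclic models or choices of higher homotopies. The convergence of the cosimplicial model of the loop space is proved along the way.

## 1. Introduction

Fix a field $k$, and let $G=O(2)$. Write $S(Y)$ for the algebra of normalized singular cochains of a space $Y$ with coefficients in $k$. Reversing the order of the vertices of a simplex, $\sigma\mapsto\bar\sigma$, gives a natural involution
$$\bar a(\sigma)=(-1)^{|a|(|a|+1)/2}a(\bar\sigma),\qquad \overline{ab}=(-1)^{|a||b|}\,\bar b\,\bar a .$$
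The group $G$ acts on $LX=\operatorname{Map}(\mathbb R/\mathbb Z,X)$ by $g\gamma=\gamma\circ g^{-1}$.

**Theorem** (Ungheretti [U2]). *Let $X$ be simply connected, with each $H_i(X;k)$ finite-dimensional. There is an isomorphism, natural in $X$,*
$$H^*(LX_{hG};k)\cong HD^-_{-*}(S(X)).$$

The minus sign in the index converts cohomological to homological degree. There is no restriction on the characteristic of $k$.

### Previous work

The $SO(2)$ version is due to Jones [J]. Ungheretti [U1] observed that the Alexander–Whitney maps used there are not maps of cyclic objects, and repaired the proof with an $E_\infty$-operad. Ayala and Francis [AF, Proposition 5.3] approach Jones' isomorphism through factorization homology. Rivera and Tolosa [RT] prove an $SO(2)$ version for the chain coalgebra of an arbitrary space. Dunn [Du] proved an $O(2)$ theorem for a different algebra, the chains on the based loop space.

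The only earlier proof of the theorem above that I know is the one in [U2].

### What is new

The contribution is the proof. We construct strict maps of dihedral cochain complexes
$$S(X)^{\otimes(\bullet+1)}\xrightarrow{\ \alpha\ }K_\bullet\xleftarrow{\ \beta\ }S(X^{\bullet+1})\xrightarrow{\ \mathrm{ev}^*\ }S(LX\times\Delta^\bullet).\tag{1}$$
We show that they induce quasi-isomorphisms of total complexes, and that the last term computes Borel cohomology. One lemma on cohomology theories handles all three difficulties of the theorem.

| Difficulty | In [U2] | Here |
|---|---|---|
| The cross product is not dihedral | An $E_\infty$-operad, enlarged using acyclic models and a model structure on operads, and the coherent transformation of [U1] | Restrict cochains to simplices and check on a point (§4) |
| Comparing $X^{\bullet+1}$ with $LX$ | Oriented chains to obtain equivariance, and a quoted convergence theorem [An, PT] | Evaluation is already equivariant; check on the contractible path space (§5) |
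| Algebraic versus topological Borel construction | Bar constructions and a second coherent map, built by acyclic methods | Check on one free orbit (§6) |

Several ingredients have antecedents.

- The complex $K_\bullet$ is a Bousfield–Kan homotopy limit [BK], and $\alpha$ uses the dual of the assembly map [WW]. Comparing cochain theories simplex by simplex is familiar from Sullivan's work [Su].
- The space $\Theta^\bullet$ in §5 is the standard codihedral space [FL]. For circle actions, Wang [W] used the cocyclic space $W\times\Delta^\bullet$ to compute equivariant homology.
- Viewing the Eilenberg–Moore theorem through cohomology theories over a base goes back to Hodgkin and Smith [Sm]. The lowest-degree argument in §5 is in the spirit of classical convergence proofs such as [Dw].

We use textbook algebraic topology and the identities needed to define $HD^-$. We also use the following standard fact [H, Theorem 18.9.3; Ke, Tag 02QS].

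**Last vertex theorem.** *For every simplicial set $T$, the natural last vertex map from the nerve of the category of simplices of $T$ to $T$ is a weak equivalence.*

## 2. Definitions

All complexes are graded cohomologically, and permutations of tensor factors carry Koszul signs.

### Dihedral objects

Let $\mathsf D$ be the category with objects $[n]$, $n\ge0$. A morphism $[m]\to[n]$ is a weakly monotone map $f:\mathbb Z\to\mathbb Z$ satisfying
$$f(i+m+1)=f(i)+\varepsilon(n+1)\quad\text{for a fixed }\varepsilon=\pm1,$$
taken modulo adding a constant multiple of $n+1$. This is the opposite of the dihedral category. *Dihedral* objects are covariant functors on $\mathsf D$, and *codihedral* objects are contravariant ones.

The face $d_i$ is the increasing surjection that fixes $0$ and identifies $i$ with $i+1$. The degeneracy $s_i$ is the increasing injection that fixes $0$ and misses $i+1$. The remaining generators are $t(j)=j+1$ and $r(j)=-j$.

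The spaces $X^{n+1}=X^{\mathbb Z/(n+1)}$ form a codihedral space by precomposition.

For a differential graded algebra $A$ with involution, the *cyclic bar construction* $A^{\otimes(\bullet+1)}$ is a dihedral complex. A morphism $f$ acts by
$$f_*(a_0\otimes\dots\otimes a_m)=\pm\, c_0\otimes\dots\otimes c_n .$$
Here $c_j$ is the product of the $a_{i\bmod(m+1)}$ over $i\in f^{-1}(j)$, in increasing order of $i$. If $\varepsilon=-1$, the involution is then applied to this product.

### Total complexes

Let $M_\bullet$ be a simplicial cochain complex with internal differential $d$. Put $\overline M_n=M_n/\sum_i s_iM_{n-1}$, and let $|M|=\bigoplus_n\overline M_n$. We call $\overline M_n$ the $n$th *column*. An element of $\overline M_n^{\,q}$ has total degree $q-n$, and the differential on it is
$$D=d+(-1)^q\sum_i(-1)^id_i .$$

By the normalization theorem, $\overline M_n$ is a natural direct summand of $M_n$. Normalization is therefore exact, and
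$$H^*(\overline M_n)=\overline{H^*(M)}_n .\tag{2}$$
The columns $0,\dots,n$ form a subcomplex $|M|_{\le n}$. Induction on $n$, followed by passage to the union, shows that a levelwise quasi-isomorphism induces a quasi-isomorphism of total complexes.

If $M_\bullet$ is dihedral, then $|M|$ has two more operators, given on $\overline M_n^{\,q}$ by
$$B=(-1)^q\,ts_n\sum_{j=0}^n(-1)^{nj}t^j,\qquad R=(-1)^{n(n+1)/2}\,r .$$
The additional factor $1\pm t$ in the unnormalized formula for $B$ disappears here because $t^2s_n=s_0t$. These operators satisfy the standard identities [L, Chapters 2 and 5]
$$B^2=0,\quad R^2=1,\quad RB=-BR,\quad DB=-BD,\quad DR=RD .$$
Thus $|M|$ is functorially a differential graded module over
$$\mathbb O=k\langle B,R\rangle/(B^2,\ R^2-1,\ RB+BR).$$

### Negative dihedral homology

For a differential graded $\mathbb O$-module $N$, let $N^h=N[[u,v]]$, where $|u|=2$ and $|v|=1$. Its differential is
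$$\partial(u^iv^jx)=(-1)^ju^iv^j(D+uB)x+u^iv^{j+1}\big((-1)^iR-(-1)^j\big)x .$$
This is the complex $\operatorname{Hom}_{\mathbb O}(E\mathbb O,N)$ of [U2, §4] written out, where $E\mathbb O$ is the standard free resolution of $k$. As in that paper,
$$HD^-_{-*}(A)=H^*\big(|A^{\otimes(\bullet+1)}|^h\big).$$

The functor $(-)^h$ commutes with products and mapping cones. It also preserves quasi-isomorphisms. To see this, it suffices by taking cones to show that $N^h$ is acyclic when $N$ is. The terms of lowest order in $(u,v)$ of a $\partial$-cocycle have $D$-closed, hence $D$-exact, coefficients. Subtracting the coboundary of an element of the same order removes these terms. Repeating this gives a power series that is a primitive of the cocycle.

## 3. The lemma

Fix a space $Z$. A *theory over $Z$* is a contravariant functor $Q$ from spaces over $Z$ to cochain complexes with the following properties.

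- **(a)** It sends maps that are weak equivalences of the underlying spaces to quasi-isomorphisms.
- **(b)** The map $Q(\coprod E_j)\to\prod Q(E_j)$ is a quasi-isomorphism for every family $(E_j)$.
- **(c)** For every open cover $E=U\cup V$, the total complex of the Mayer–Vietoris sequence $Q(E)\to Q(U)\oplus Q(V)\to Q(U\cap V)$ is acyclic.

For example, $E\mapsto S(E\times_ZP)$ is a theory whenever $P\to Z$ is a Serre fibration. Shifts, natural direct summands and cones of natural maps of theories are theories. So is any functor naturally quasi-isomorphic to a theory. We regard each point $z\in Z$ as a space over $Z$.

**Lemma 1.** *Let $Q$ be a theory with $H^iQ(z)=0$ for all $i<m$ and all $z\in Z$.*

1. *For every $E$ over $Z$ and every $i<m$, we have $H^iQ(E)=0$.*
2. *If $E$ is simply connected and $e\in E$, then $H^mQ(E)\to H^mQ(e)$ is an isomorphism.*

*In particular, a natural map of theories that is a quasi-isomorphism on all points is a quasi-isomorphism on all spaces.*

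*Proof.* Let $Q(E,E')$ be the mapping fibre of $Q(E)\to Q(E')$. Its cohomology has long exact sequences, and (c) is excision. By (a), we may assume that $E$ is a CW complex, with skeleta $E_p$ and $E_{-1}=\emptyset$. The usual excision and suspension argument gives
$$H^iQ(E_p,E_{p-1})\cong\prod_{p\text{-cells }c}H^iQ(\mathbb D^p_c,\partial\mathbb D^p_c)\cong\prod_{p\text{-cells }c}H^{i-p}Q(z_c)$$
for suitable points $z_c\in Z$. This vanishes for $i<m+p$. By induction, $H^iQ(E_n,E_{p-1})=0$ for all $n\ge p$ and $i<m+p$. Milnor's telescope argument [M] gives an exact sequence
$$0\to{\lim_n}^1H^{i-1}Q(E_n,E_{p-1})\to H^iQ(E,E_{p-1})\to\lim_nH^iQ(E_n,E_{p-1})\to0 .$$
Hence
$$H^iQ(E,E_{p-1})=0\quad\text{for }i<m+p .$$
These standard arguments apply over $Z$, because the discs, neighbourhoods and telescope they use all map to $E$. By (a), their deformation retractions need not lie over $Z$.

Taking $p=0$ proves part 1. For part 2, choose a CW approximation with $E_1=\{e\}$ and take $p=2$. For the last assertion, apply part 1 to the cone of the map, for every $m$. ∎

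## 4. The maps $\alpha$ and $\beta$

The cross product fails to be dihedral because it multiplies the tensor factors together. We keep the factors separate and restrict them to simplices. On a simplex, their tensor product is quasi-isomorphic to $k$ through the unit, and the unit is strictly dihedral.

**Proposition 2.** *If $X$ has finite type over $k$, there is a natural dihedral complex $K_\bullet$ with natural dihedral maps $\alpha$ and $\beta$ as in (1), both levelwise quasi-isomorphisms.*

*Proof.* The singular simplices $\sigma:\Delta_\sigma\to Y$ of a space $Y$ form a category. Its morphisms are the order-preserving simplicial maps $\Delta_\sigma\to\Delta_{\sigma'}$ over $Y$.

Let $V$ be a contravariant functor from spaces to nonnegatively graded cochain complexes. Define $K(Y;V)$ as the total complex of the first-quadrant double complex
$$K^{p,q}=\prod_{\sigma_0\to\dots\to\sigma_p}V^q(\Delta_{\sigma_0}).$$
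Its horizontal differential is the usual alternating sum over the faces of the nerve. The term that omits $\sigma_0$ uses the restriction $V(\Delta_{\sigma_1})\to V(\Delta_{\sigma_0})$.

This construction is contravariant in $Y$ and covariant in $V$. It has three properties.

- **(K1)** If $V\to V'$ is a quasi-isomorphism on every standard simplex, then $K(Y;V)\to K(Y;V')$ is a quasi-isomorphism. Indeed, it is one for each fixed $p$.
- **(K2)** For the constant functor $k$, the complex $K(Y;k)$ is the cochain complex of the nerve. The last vertex theorem gives a natural quasi-isomorphism $S(Y)\to K(Y;k)$.
- **(K3)** The formula $\rho(a)(\sigma)=\sigma^*a$ defines a chain map $\rho:V(Y)\to K(Y;V)$, landing in $p=0$. It is natural in $Y$ and $V$.

We first show that $\rho:S(Y)\to K(Y;S)$ is a quasi-isomorphism. By (K1) and (K2), the unit $k\to S$ gives a natural quasi-isomorphism
$$S(Y)\to K(Y;k)\to K(Y;S).$$
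So $K(-;S)$ is a theory over a point. This composite agrees with $\rho$ on $S(\mathrm{pt})=k$, and Lemma 1 applies.

Now write $S^{\otimes(n+1)}$ for the functor $Y\mapsto S(Y)^{\otimes(n+1)}$, and set
$$K_n=K\big(X^{n+1};S^{\otimes(n+1)}\big).$$
The category $\mathsf D$ acts through $X^{\bullet+1}$ in the first variable and through the cyclic bar construction in the second. This makes $K_\bullet$ a dihedral complex. Define
$$\beta_n:\ S(X^{n+1})\to K(X^{n+1};k)\xrightarrow{\ \text{unit}\ }K_n,$$
$$\alpha_n:\ S(X)^{\otimes(n+1)}\xrightarrow{\ \mathrm{pr}_0^*\otimes\dots\otimes\mathrm{pr}_n^*\ }S(X^{n+1})^{\otimes(n+1)}\xrightarrow{\ \rho\ }K_n .$$

The map $\beta$ is dihedral because (K2) is natural and every $f_*$ preserves $1\otimes\dots\otimes1$. Each $\beta_n$ is a quasi-isomorphism by (K1) and (K2).

To see that $\alpha$ is dihedral, let $f:[m]\to[n]$ induce $X^f:X^{n+1}\to X^{m+1}$. Then $\mathrm{pr}_i\circ X^f=\mathrm{pr}_{f(i)}$, and each $\mathrm{pr}_j^*$ preserves products, units and involutions. By naturality of $\rho$, both $f_*\alpha_m$ and $\alpha_nf_*$ therefore send $a_0\otimes\dots\otimes a_m$ to
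$$\pm\,\rho(\mathrm{pr}_0^*c_0\otimes\dots\otimes\mathrm{pr}_n^*c_n),$$
with the $c_j$ and the sign as in §2.

Finally, multiplication $\mu:S^{\otimes(n+1)}\to S$ is a quasi-isomorphism on simplices. So $\mu_*:K_n\to K(X^{n+1};S)$ is a quasi-isomorphism by (K1). The composite $\mu_*\alpha_n$ equals
$$S(X)^{\otimes(n+1)}\xrightarrow{\ \times\ }S(X^{n+1})\xrightarrow{\ \rho\ }K(X^{n+1};S).$$
The first map is a quasi-isomorphism by the Künneth theorem, and the second was treated above. Hence $\alpha_n$ is a quasi-isomorphism. This check takes place at a fixed $n$, so $\mu$ need not be dihedral. ∎

## 5. Evaluation of loops

Let $\Theta^n$ be the space of weakly monotone sequences $\theta:\mathbb Z\to\mathbb R$ satisfying $\theta_{i+n+1}=\theta_i+\varepsilon$ for a fixed $\varepsilon=\pm1$, modulo adding an integer constant. Precomposition makes $\Theta^\bullet$ a codihedral space. The group $G$ acts by $\theta\mapsto\pm\theta+c$, and this action commutes with precomposition.

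Every orbit contains exactly one sequence with $\varepsilon=1$ and $\theta_0=0$. Thus
$$\Theta^n\cong G\times\Delta^n,\qquad \Delta^n=\{0=\theta_0\le\theta_1\le\dots\le\theta_{n+1}=1\}.$$
The cofaces and codegeneracies preserve these slices, and restrict to the usual maps of simplices.

For a $G$-space $W$, we obtain a codihedral space and an $\mathbb O$-module:
$$(W\times\Theta^\bullet)/G\cong W\times\Delta^\bullet,\qquad \mathcal M(W)=|S(W\times\Delta^\bullet)|.$$
The cofaces and codegeneracies act only on $\Delta^\bullet$, so the complex $\mathcal M(W)$ is defined for any space $W$. The simplicial vector space $H^*(W\times\Delta^\bullet)$ is constant. By (2), all columns with $n>0$ are acyclic. The inclusion of column $0$ is therefore a natural quasi-isomorphism of complexes
$$S(W)\xrightarrow{\ \simeq\ }\mathcal M(W).\tag{3}$$

For $W=LX$, the formula
$$\mathrm{ev}[\gamma,\theta]=(\gamma(\theta_0),\dots,\gamma(\theta_n))$$
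is well defined on $G$-orbits and commutes with precomposition. It gives a codihedral map $LX\times\Delta^\bullet\to X^{\bullet+1}$.

**Proposition 3.** *If $X$ is simply connected and of finite type over $k$, then $\mathrm{ev}^*:|S(X^{\bullet+1})|\to\mathcal M(LX)$ is a quasi-isomorphism.*

*Proof.* The assertion does not involve the group action, so we can let the endpoints of the loop vary separately. For a space $(g_0,g_1):E\to X\times X$ over $Z=X\times X$, put
$$P_E=\{(e,\gamma)\in E\times X^{[0,1]}:\ \gamma(0)=g_0(e),\ \gamma(1)=g_1(e)\}.$$

Make $E\times X^\bullet$ cosimplicial as follows. Given $(e,x_1,\dots,x_n)$, set $x_0=g_0(e)$ and $x_{n+1}=g_1(e)$. The $i$th coface repeats $x_i$ in the list $x_0,\dots,x_{n+1}$, and the $i$th codegeneracy deletes $x_{i+1}$. The map
$$P_E\times\Delta^n\to E\times X^n,\qquad(e,\gamma,\theta)\mapsto(e,\gamma(\theta_1),\dots,\gamma(\theta_n))$$
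is cosimplicial. It induces a natural map
$$\Phi(E):=|S(E\times X^\bullet)|\longrightarrow\mathcal M(P_E).$$
For the diagonal $X\to X\times X$, this is $\mathrm{ev}^*$. We show that its cone $Q(E)$ is acyclic for every $E$.

*Step 1: $Q$ is a theory, and $H^iQ=0$ for $i<-1$.*

The space $P_E$ is pulled back from the fibration $X^{[0,1]}\to X\times X$. By (3), $E\mapsto\mathcal M(P_E)$ is a theory with no negative cohomology.

Each column of $\Phi$ is a natural summand of $S(E\times X^n)$, so it is a theory. Each $\Phi_{\le n}$ is a finite iterated cone of shifted columns, so it is also a theory. By (2) and the Künneth theorem, column $n$ has cohomology
$$H^*(E)\otimes\big(H^*(X)/k\big)^{\otimes n}.$$
Since $X$ is simply connected, this lies in internal degrees at least $2n$, and hence in total degrees at least $n$.

It follows that $\Phi(E)$ has no negative cohomology, and that $H^i\Phi_{\le n}(E)\to H^i\Phi(E)$ is an isomorphism for $i\le n$. This range does not depend on $E$. So (a)–(c) pass from the $\Phi_{\le n}$ to $\Phi$, one degree at a time. Taking the cone completes Step 1.

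*Step 2: for any $x\in X$, the complex $Q(\{x\}\times X)$ is acyclic.*

Here $P_E$ is the contractible space of paths starting at $x$, so $H^*\mathcal M(P_E)=k\cdot1$.

Write a point of $E\times X^n$ as $(x_1,\dots,x_{n+1})\in X^{n+1}$. Augment $S(E\times X^\bullet)$ by $S(X^0)=k$ in level $-1$, with $d_0:S(X)\to k$ given by restriction to $x$. Let $\pi:X^{n+2}\to X^{n+1}$ drop the last coordinate. On level $n$,
$$d_{n+1}\pi^*=\mathrm{id},\qquad d_i\pi^*=\pi^*d_i,\qquad s_i\pi^*=\pi^*s_i\qquad(0\le i\le n).$$
So $\pi^*$ descends to the normalized columns. The operator given by $(-1)^{q+n+1}\pi^*$ in internal degree $q$ contracts the augmented total complex. Thus $H^*\Phi(E)=k\cdot1$ as well. The comparison map preserves $1$, which completes Step 2.

*Step 3: $Q$ is acyclic on every space.*

Suppose that $Q$ is not acyclic on some point. By Step 1, there is a least integer $m$ such that $H^mQ(z)\neq0$ for some $z=(x,x')\in Z$. The space $\{x\}\times X$ is simply connected and contains $z$. Part 2 of Lemma 1 gives
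$$H^mQ(\{x\}\times X)\cong H^mQ(z)\ne0,$$
contradicting Step 2. So $Q$ is acyclic on all points, and hence on all spaces by Lemma 1. ∎

## 6. Borel cohomology

**Proposition 4.** *For every $G$-space $W$, there is a natural isomorphism $H^*(W_{hG})\cong H^*(\mathcal M(W)^h)$.*

*Proof.* Let $Z=W_{hG}=(EG\times W)/G$. For $E$ over $Z$, let $\widetilde E\to E$ be the pullback of the principal bundle $EG\times W\to Z$.

The projection $\widetilde E\times\Delta^\bullet\to E$ is a codihedral map to a constant object. The total complex of the constant dihedral complex $S(E)$ is $S(E)$ itself, with $B=0$ and $R=1$. Pulling back, and then including as constant power series, therefore gives a natural chain map
$$\varphi_E:S(E)\to\mathcal M(\widetilde E)^h .$$

By (3), $E\mapsto\mathcal M(\widetilde E)$ is a theory over $Z$. Since $(-)^h$ preserves products, cones and quasi-isomorphisms, the target of $\varphi$ is a theory too. We claim that $\varphi$ is a quasi-isomorphism. By Lemma 1, it suffices to check this when $E$ is a point. In that case $\widetilde E\cong G$, and $\mathcal M(G)=|S(\Theta^\bullet)|$.

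Split $\Theta^\bullet=\Theta^\bullet_+\sqcup\Theta^\bullet_-$ according to $\varepsilon$. This splits $\mathcal M(G)=\mathcal M_+\oplus\mathcal M_-$. The operators $D$ and $B$ preserve the summands, and $R$ exchanges them. By (3), $H^*(\mathcal M_+)$ is the cohomology of $\Theta^0_+=\mathbb R/\mathbb Z$. Let $1_+$ be the constant $0$-cochain with value $1$ on this circle.

The floor function is a singular $0$-cochain on $\mathbb R$. Its coboundary is invariant under integer translation, so it descends to a cocycle $\omega$ on $\mathbb R/\mathbb Z$. This cocycle takes the value $\pm1$ on the fundamental loop. Hence $[1_+]$ and $[\omega]$ form a basis of $H^*(\mathcal M_+)$.

On $\Theta^1_+=\{\theta_0\le\theta_1\le\theta_0+1\}/\mathbb Z$, consider the $0$-cochain
$$y=\lfloor\theta_1\rfloor-\lfloor\theta_0\rfloor .$$
The operators $s_0$ and $ts_0$ are pullback along $\theta_0$ and $\theta_1$, respectively. The faces $d_0$ and $d_1$ restrict to $\theta_1=\theta_0$ and to $\theta_1=\theta_0+1$, respectively. Therefore
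$$dy=ts_0\omega-s_0\omega,\qquad d_0y=0,\qquad d_1y=1_+ .$$
In the normalized complex, $s_0\omega=0$ and $B\omega=-ts_0\omega$. So
$$Dy=-B\omega-1_+ .$$
It follows that the classes of $\omega$, $B\omega$, $R\omega$ and $RB\omega$ form a basis of $H^*\mathcal M(G)$.

Let $F=F^0\oplus F^1$ be the free $\mathbb O$-module on one generator of degree $1$, with zero differential. We have shown that sending this generator to $\omega$ is a quasi-isomorphism $F\to\mathcal M(G)$.

Since $B:F^1\to F^0$ is bijective, the quotient of $F^h$ by its subcomplex $F^0[[v]]$ is acyclic. Indeed, up to a shift it is the cone of the isomorphism $\pm uB:F^1[[u,v]]\to uF^0[[u,v]]$. The subcomplex $F^0[[v]]$ is the periodic complex
$$k[C_2]\xrightarrow{R-1}k[C_2]\xrightarrow{R+1}k[C_2]\xrightarrow{R-1}\cdots,$$
whose cohomology, in every characteristic, is $k$ in degree $0$.

Thus $H^*(\mathcal M(G)^h)$ is $k$ in degree $0$. The class of $\varphi(1)$ is nonzero, because setting $u=v=0$ sends it to $1\in H^0(G)$. This proves the claim.

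Taking $E=Z$ now gives natural quasi-isomorphisms
$$S(W_{hG})\xrightarrow{\ \varphi_Z\ }\mathcal M(EG\times W)^h\longleftarrow\mathcal M(W)^h .$$
The second is induced by the projection $EG\times W\to W$, and is a quasi-isomorphism by (3). ∎

## 7. Proof of the theorem

By Propositions 2 and 3, the maps in (1) induce quasi-isomorphisms of $\mathbb O$-modules on total complexes. Apply $(-)^h$, and then Proposition 4 with $W=LX$:
$$HD^-_{-*}(S(X))\cong H^*\big(|S(X^{\bullet+1})|^h\big)\cong H^*\big(\mathcal M(LX)^h\big)\cong H^*(LX_{hG};k).$$
Every map used is natural in $X$. ∎

**Remark.** The formula for the involution was never used. Let $A$ be any contravariant functor from spaces to nonnegatively graded involutive differential graded algebras. Suppose it is connected to $S$ by natural algebra quasi-isomorphisms, which need not respect involutions. Then $A$ is a theory, its unit is a quasi-isomorphism on simplices, and it satisfies the Künneth theorem. So §4 applies with $K_n=K(X^{n+1};A^{\otimes(n+1)})$, and the theorem holds with $A(X)$ in place of $S(X)$. In characteristic $0$ this includes Sullivan's polynomial forms with the identity involution, a case that needs a separate argument in [U2, §10].
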